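\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\length}{Length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title[Explicit competitors for flat metrics]{Explicit competitors for flat metrics on tori and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Karpukhin has shown that the flat metric on a non-rhombic torus does not maximise the first normalised Laplace eigenvalue in its conformal class. His argument rests on a second variation formula for multiple eigenvalues. We give a short proof that needs only one-variable calculus and the min-max principle: we write down a conformal metric with exactly the same first eigenvalue and a larger area. We also give an elementary proof of his companion result on the first Steklov eigenvalue of a short cylinder.
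\end{abstract}

\maketitle

\section{Introduction}

\subsection{Laplace eigenvalues}
Let $(M,g)$ be a closed connected surface, and let
\[
0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\ldots
\]
be the spectrum of its Laplacian $\Delta_g$, listed with multiplicity. The metric $g$ is called \emph{$\bar\lambda_1$-conformally maximal} if it maximises the scale-invariant quantity
\[
\bar\lambda_1(h)=\lambda_1(h)\area(M,h)
\]
among smooth metrics $h$ in the conformal class $[g]$. By the work of Nadirashvili~\cite{Nad} and El Soufi and Ilias~\cite{ESI}, such a metric has a family of first eigenfunctions whose squares add up to $1$. This condition is necessary but not sufficient, and flat tori are the simplest surfaces on which to see the difference.

\subsection{Flat metrics on the torus}
Up to a diffeomorphism, every metric on $\T^2$ is conformal to the metric $g_{a,b}=dx^2+dy^2$ on
\[
\R^2/\bigl(\Z(1,0)+\Z(a,b)\bigr),\qquad 0\leq a\leq\tfrac12,\quad b>0,\quad a^2+b^2\geq1.
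\]
Each $g_{a,b}$ satisfies the necessary condition above. El Soufi, Ilias and Ros~\cite{ESIR} showed that it is conformally maximal when $a^2+b^2=1$, while a theorem of Petrides~\cite{Pet} rules this out when $b\geq\pi/2$. The question was settled by Karpukhin~\cite[Theorem~1.1]{Kar}, and our main purpose is to give a simpler proof of his result.

\begin{theorem}[Karpukhin]
\label{thm:torus}
Let $0\leq a\leq1/2$ and $a^2+b^2>1$. Then there are metrics $h\in[g_{a,b}]$, arbitrarily $C^\infty$-close to $g_{a,b}$, such that $\bar\lambda_1(h)>\bar\lambda_1(g_{a,b})$. Thus $g_{a,b}$ fails to be $\bar\lambda_1$-conformally maximal, even locally.
\end{theorem}

The proof in~\cite{Kar} uses Kato's analytic perturbation theory to express the second variation of a multiple eigenvalue as a sum over the whole spectrum, and then evaluates it in a suitable direction. Narita~\cite{Nar} has extended this method to higher dimensions. A different proof of non-maximality is due to Morozov~\cite{Mor}, who uses elliptic integrals to construct a harmonic map $\T^2\to\Sph^3$ whose associated metric beats the flat one. Mukherjee~\cite{Muk} has since shown that Morozov's metric is the maximiser, with the non-maximality of $g_{a,b}$ as one of the inputs.

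We choose the eigenfunctions first and read off the metric from them. The first eigenvalue then stays double and does not move at all, so that only the area has to be computed.

\subsection{Steklov eigenvalues}
On a compact connected surface $(N,g)$ with boundary, the role of $\Delta_g$ is played by the Dirichlet-to-Neumann map, which sends a function on $\partial N$ to the outward normal derivative of its harmonic extension. Its first positive eigenvalue is
\begin{equation}
\label{eq:rayleigh}
\sigma_1(g)=\min\left\{\frac{\int_N|du|_g^2\,dv_g}{\int_{\partial N}u^2\,ds_g}\ :\ \int_{\partial N}u\,ds_g=0,\ \ u|_{\partial N}\not\equiv0\right\}.
\end{equation}
We put $\bar\sigma_1(g)=\sigma_1(g)\length(\partial N,g)$ and define $\bar\sigma_1$-conformally maximal metrics as before.

\subsection{Flat metrics on the cylinder}
Let $\Sph^1=\R/2\pi\Z$ and let $g_T=d\theta^2+dt^2$ be the flat metric on $\A=\Sph^1\times[-T,T]$. Define $T_1>0$ by $T_1\tanh T_1=1$. By a theorem of Fraser and Schoen~\cite{FS16}, the metric $g_{T_1}$ maximises $\bar\sigma_1$ among all metrics on the annulus. An example in which breaking the rotational symmetry increases $\bar\sigma_1$ was found by Fan, Tam and Yu~\cite{FTY}, and Karpukhin and M\'etras~\cite{KM} excluded rotationally symmetric conformal maximisers for small $T$. The whole range $T<T_1$ is covered by~\cite[Theorem~1.2]{Kar}, which we also reprove.

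\begin{theorem}[Karpukhin]
\label{thm:cylinder}
Let $0<T<T_1$. Then there are metrics $h\in[g_T]$, arbitrarily $C^\infty$-close to $g_T$, such that $\bar\sigma_1(h)>\bar\sigma_1(g_T)$. Neither $g_T$ nor any other rotationally symmetric metric in $[g_T]$ is $\bar\sigma_1$-conformally maximal.
\end{theorem}

Here we take the Poisson kernel as the boundary density and compare the cylinder with the disc. This replaces the second variation, the numerical estimates, and the classification of symmetric critical metrics from~\cite{KM}, all of which enter the original proof.

\subsection{Discussion}
Both of our tools are classical. Lemma~\ref{lem:hill} is the amplitude--phase substitution behind the Liouville--Green approximation, see~\cite[Chapter~6]{Olv}. The first component of Morozov's harmonic map has the same form, with a phase dictated by the harmonic map equation. Our observation is that for Theorem~\ref{thm:torus} no equation has to be solved, since the phase $\theta+\eps\sin\theta$ already works.

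Lemma~\ref{lem:disc} expresses the M\"obius invariance of the Steklov problem on the disc, which goes back to Weinstock~\cite{Wei}. M\"obius Jacobians pulled back from $\Sph^2$ are used in a related way in~\cite[Theorem~3.1]{Muk}. There they preserve the first eigenvalue, whereas on the cylinder they strictly increase it.

The general second variation formulae of~\cite{Kar} are neither used nor reproved below. Unlike~\cite{Mor,Muk}, we make no attempt to find the maximisers.

\section{Competitors for the Laplace eigenvalue}

For a function $f$ on $\Sph^1$ we write $\avg f=\frac1{2\pi}\int_0^{2\pi}f\,d\theta$.

\begin{lemma}
\label{lem:hill}
For $0<\eps<1/2$ set
\[
p=1+\eps\cos\theta,\qquad q=\frac{p'}{2p},\qquad \rho=p^2-q^2+q'.
\]
Then the equation $-u''=\rho u$ has two linearly independent real solutions on $\Sph^1$, and $\avg\rho>1$.
\end{lemma}

\begin{proof}
The $2\pi$-periodic function $F=p^{-1/2}e^{i(\theta+\eps\sin\theta)}$ satisfies $F'=(ip-q)F$. Since $p'=2pq$, it follows that
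\[
F''=\bigl(ip'-q'+(ip-q)^2\bigr)F=-\rho F.
\]
As $\rho$ is real, $\re F$ and $\im F$ are solutions. They are independent because the argument of $F$ takes every value. Finally, $2p>1$ gives $\avg{q^2}<\avg{(p')^2}=\eps^2/2$, so
\[
\avg\rho=\avg{p^2}-\avg{q^2}=1+\frac{\eps^2}{2}-\avg{q^2}>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Put $g=g_{a,b}$ and $\lambda=4\pi^2/b^2$. The eigenfunctions $e^{2\pi i(kx+(l-ka)y/b)}$ of $\Delta_g$, where $k,l\in\Z$, have eigenvalues $\lambda\bigl(k^2b^2+(l-ka)^2\bigr)$. The bracket equals $l^2$ if $k=0$, is at least $a^2+b^2>1$ if $|k|=1$, and is at least $4b^2>3$ if $|k|\geq2$. Hence
\[
\lambda=\lambda_1(g)=\lambda_2(g)<\lambda_3(g).
\]

We regard functions of $\theta=2\pi y/b\in\Sph^1$ as functions on the torus, so that $\Delta_gu(\theta)=-\lambda u''(\theta)$. The function $\rho$ of Lemma~\ref{lem:hill} tends to $1$ in $C^\infty$ as $\eps\to0$. Therefore, for all small $\eps$, $h=\rho g$ is a metric and
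\[
\lambda_3(h)\geq\frac{\lambda_3(g)}{\max\rho}>\lambda,
\]
by the min-max principle and the conformal invariance of the Dirichlet energy. On the other hand, $\Delta_h=\rho^{-1}\Delta_g$, so the lemma provides two independent eigenfunctions of $\Delta_h$ with eigenvalue $\lambda>0$. This forces $\lambda_1(h)=\lambda_2(h)=\lambda$, and
\[
\bar\lambda_1(h)=\lambda\avg\rho\area(\T^2,g)>\bar\lambda_1(g).\qedhere
\]
\end{proof}

\section{Competitors for the Steklov eigenvalue}

We identify $\Sph^1$ with the unit circle via $z=e^{i\theta}$ and denote the Fourier coefficients of $f$ by $f_n=\avg{fe^{-in\theta}}$. All sums are over $n\in\Z$. For $0<r<1$ consider the following automorphism of the unit disc and its Jacobian on the circle, the Poisson kernel:
\[
\varphi(z)=\frac{z-r}{1-rz}=-r+(1-r^2)(z+rz^2+\ldots),\qquad P(\theta)=|\varphi'(e^{i\theta})|.
\]
Note that $P>0$, $\avg P=1$, and $P\to1$ in $C^\infty$ as $r\to0$.

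\begin{lemma}
\label{lem:disc}
If $v\in C^\infty(\Sph^1)$ is real and $\avg{vP}=0$, then
\[
\avg{v^2P}\leq\sum|n||v_n|^2.
\]
If equality holds and $v_2=0$, then $v\equiv0$.
\end{lemma}

\begin{proof}
The right-hand side is $\frac1{2\pi}$ times the Dirichlet energy of the harmonic extension of $v$ to the disc. By conformal invariance it takes the same value for $v$ and for $f=v\circ\varphi^{-1}$. Changing variables, we get $f_0=\avg{vP}=0$ and
\[
\avg{v^2P}=\avg{f^2}=\sum|f_n|^2\leq\sum|n||f_n|^2=\sum|n||v_n|^2.
\]
In the case of equality $f=\re(cz)$ for some $c\in\mathbb C$. Then $v=\re(c\varphi)$ and $v_2=cr(1-r^2)/2$, which vanishes only if $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder}]
The Steklov eigenfunctions of $g_T$ that are even in $t$ are $e^{in\theta}\cosh nt$, with eigenvalues $n\tanh nT$. The odd ones are $e^{in\theta}\sinh nt$, with eigenvalues $n\coth nT\geq1/T$; for $n=0$ these are to be read as $t$ and $1/T$. Put $\sigma=\tanh T$. The hypothesis $T<T_1$ means that $\sigma<1/T$, so $\sigma_1(g_T)=\sigma$ and $\bar\sigma_1(g_T)=4\pi\sigma$.

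Take any $r>0$ so small that $\sigma P<1/T$, and let $h=P(\theta)^2g_T$. The boundary still has length $4\pi$, so we must show that $\sigma_1(h)>\sigma$. Let $u$ be a real $\sigma_1(h)$-eigenfunction and write $u(\theta,\pm T)=v(\theta)\pm w(\theta)$. Orthogonality to constants gives $\avg{vP}=0$. By conformal invariance $u$ is harmonic for $g_T$ and has the same energy in both metrics. Expanding it in the eigenfunctions above, we obtain
\begin{equation}
\label{eq:energy}
\sigma_1(h)\avg{(v^2+w^2)P}=\sum n\tanh(nT)|v_n|^2+\sum n\coth(nT)|w_n|^2.
\end{equation}
By the monotonicity of $\tanh$ and Lemma~\ref{lem:disc},
\[
\sum n\tanh(nT)|v_n|^2\geq\sigma\sum|n||v_n|^2\geq\sigma\avg{v^2P}.
\]
Equality in the first step forces $v_2=0$, so equality in both forces $v\equiv0$. By the choice of $r$,
\[
\sum n\coth(nT)|w_n|^2\geq\frac1T\avg{w^2}\geq\sigma\avg{w^2P},
\]
and the last step is strict unless $w\equiv0$. Since $v$ and $w$ are not both zero, \eqref{eq:energy} gives $\sigma_1(h)>\sigma$.

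It remains to consider a rotationally symmetric metric $\tilde g=e^{2\omega(t)}g_T$, cf.~\cite[Section~3]{FS11}. The function $\cos\theta\cosh t/\cosh T$ has energy $2\pi\sigma$. On the boundary it has mean zero with respect to $ds_{\tilde g}$, and its square integrates to $\frac12\length(\partial\A,\tilde g)$. Hence~\eqref{eq:rayleigh} yields $\bar\sigma_1(\tilde g)\leq4\pi\sigma<\bar\sigma_1(h)$.
\end{proof}

\end{document}
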